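# A short proof of the approximate capacity of the Gaussian interference channel with noisy feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quintero, Perlaza, Esnaola and Gorce approximated the capacity region of the two-user Gaussian interference channel with noisy output feedback to within 4.4 bits. We give a short self-contained proof that covers all channel gains and lowers the gap to 2 bits. The converse and the coding scheme reduce to the same four inequalities per user, so the gap follows by comparing four numbers. We then recover the 4.4-bit theorem for the original regions. The original outer region needs one missing term restored, as a counterexample shows.

## 1. Setting and results

Throughout, $\{i,j\}=\{1,2\}$, logarithms are binary, and $C(x)=\frac12\log(1+x)$. The channel outputs and feedback signals are
$$Y_i=\sqrt{s_i}\,X_i+\sqrt{c_j}\,X_j+Z_i,\qquad F_i=\sqrt{g_i}\,Y_i+Z_i',$$
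where all noises are independent standard Gaussians. The messages $W_1,W_2$ are independent and uniform. The input $X_{it}$ is a function of $(W_i,F_i^{t-1})$, and the expected average power is at most 1. Receiver $i$ decodes $W_i$ from $Y_i^n$. The capacity region $\mathcal C$ is the closure of the set of achievable rate pairs.

In the notation of [1], $s_i=\overrightarrow{\mathrm{SNR}}_i$, $c_i=\mathrm{INR}_{ji}$ and $g_i=\overleftarrow h_{ii}^2$. The extra feedback delay in [1] changes nothing below: condition on the initial pure-noise feedback samples in Section 3, and insert idle symbols between blocks in Section 4.

### Previous results

Constant-gap approximations are due to Etkin, Tse and Wang [4] without feedback, Suh and Tse [5] with perfect feedback, and Le, Tandon, Motani and Poor [6] for symmetric noisy feedback.

For the general channel, the best result I know is the 4.4-bit theorem of Quintero, Perlaza, Esnaola and Gorce [1, Theorem 3]. Its proof is in the report [2], which assumes $c_1,c_2>1$, and in the journal version [3]. The inner region of [1, 2] has 17 inequalities and three free parameters. The outer region sorts channels into 23 scenarios, which select among four sum-rate formulas and two formulas for each weighted sum.

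### New results

Put
$$\sigma_i=\frac{s_i}{1+c_i},\qquad f_i=\frac{g_j}{1+g_j}\,c_i .$$
Thus $f_i$ is the SNR at which transmitter $j$ overhears transmitter $i$. Define
$$P_i=C(\sigma_i),\quad D_i=C(s_i+f_i),\quad E_i=C\big(c_j+\sigma_i(1+f_j)\big),\quad M_i=C(s_i+c_j).\tag{1}$$
For any four pairs of numbers $P,D,E,M$, let $\mathcal H(P,D,E,M)$ be the set of $R\in\mathbb R_+^2$ such that, for $i=1,2$,
$$\begin{aligned}
R_i&\le \min(D_i,M_i), &&\text{(H1)}\\
R_1+R_2&\le P_i+M_j, &&\text{(H2)}\\
R_1+R_2&\le E_1+E_2, &&\text{(H3)}\\
2R_i+R_j&\le M_i+P_i+E_j. &&\text{(H4)}
\end{aligned}$$
Write $(R-\xi)^+=((R_1-\xi)^+,(R_2-\xi)^+)$.

**Theorem 1.** *For all gains $s_i,c_i,g_i\ge0$, the polygon $\mathcal O=\mathcal H(P,D,E+1,M+\frac12)$ built from (1) contains $\mathcal C$. Moreover, $(R-2)^+\in\mathcal C$ for every $R\in\mathcal O$.*

Let $\underline{\mathcal C}$ and $\overline{\mathcal C}$ be the inner and outer regions of [1, Theorems 1 and 2]. The latter is a union over a correlation $\rho$. Let $\overline{\mathcal C}^{+}\supseteq\overline{\mathcal C}$ be obtained by adding $1+\mathrm{INR}_{ji}$ to each occurrence of $b_{1,i}(\rho)+(1-\rho^2)\mathrm{INR}_{12}\mathrm{INR}_{21}$.

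**Theorem 2.** *Let $c_1,c_2\ge1$.*

1. *We have $\underline{\mathcal C}\subseteq\mathcal C\subseteq\overline{\mathcal C}^{+}$. Also $(R-4.4)^+\in\underline{\mathcal C}$ for every $R\in\overline{\mathcal C}^{+}$, and hence for every $R\in\overline{\mathcal C}$.*
2. *If each inequality defining $\overline{\mathcal C}$ may use its own $\rho$, part 1 holds without the added term.*
3. *With a common $\rho$, a correction is necessary: $\mathcal C\not\subseteq\overline{\mathcal C}$ for some channels with $c_1,c_2>1$.*

So every assertion of the original theorem is proved as printed, except one inclusion, which is false and is repaired with no loss in the constant. Sections 2–5 prove Theorem 1. Section 6 deduces Theorem 2 by algebra. No result of [1–3] is used.

### Method and credit

The main new step is the proof of inequality (c) in Section 3. It works in every regime and shares its auxiliary rates with the other bounds. The second step is to put the feedback scheme in the same four-inequality form. One power allocation then serves all channels.

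The coding scheme is that of [2], which belongs to the family in [5, 7]. The polygon has the compact Han–Kobayashi form [8, 9], and the private power follows [4]. The cancellation of interference entropies goes back to El Gamal and Costa [10]. The genie with independent noise is adapted from Telatar and Tse [11]. Bounds (a) and (b) in Section 3 split a sum-rate argument of [5] into two halves.

## 2. Four inequalities

In this section $P,D,E,M$ are arbitrary. Think of $w_i$ as the part of the rate of user $i$ that is visible at receiver $j$. Consider the system, for $i=1,2$,
$$\text{(a) } R_i+w_j\le M_i,\quad \text{(b) } R_i-w_i\le P_i,\quad \text{(c) } R_i-w_i+w_j\le E_i,\quad \text{(d) } R_i\le D_i .$$

**Lemma 3.** *If $R,w\ge0$ satisfy (a)–(d), then $R\in\mathcal H(P,D,E,M)$. Conversely, suppose $P,D,E,M\ge0$ and*
$$P_i\le E_i,\qquad D_i\le P_i+\min(E_j,M_j).\tag{2}$$
*Then every $R\in\mathcal H$ satisfies (a)–(d) for some $w$ with $0\le w_i\le R_i$. Also, any $R\ge0$ that has a zero coordinate and satisfies (H1) lies in $\mathcal H$.*

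*Proof.* (H1) follows from (a) and (d). The other three inequalities are the sums $(\mathrm b)_i+(\mathrm a)_j$, $\;(\mathrm c)_1+(\mathrm c)_2$ and $(\mathrm a)_i+(\mathrm b)_i+(\mathrm c)_j$.

Conversely, put
$$u_i=(R_i-P_i)^+,\qquad w_i=\max\{u_i,\;R_i-E_i+u_j\}.$$
Then (b) and (d) are clear. Inequality (c) holds because, by (H3),
$$R_i-E_i+w_j=\max\{R_i-E_i+u_j,\;R_1+R_2-E_1-E_2+u_i\}\le w_i .$$
Since $P_i\le E_i$, the number $w_i$ equals $0$, $R_i-P_i$ or $R_1+R_2-E_i-P_j$. So $R_j+w_i\le M_j$ follows from (H1), (H2) or (H4), respectively. Finally, $R_j\le D_j\le P_j+E_i$ gives $u_j\le E_i$, so $w_i\le R_i$.

For the last claim, if $R_j=0$, then (H1) and (2) give (a)–(d) with $w_i=u_i$ and $w_j=0$. ∎

## 3. Converse

For $\rho\in[0,1]$ put $\lambda=1-\rho^2$ and
$$b_i=s_i+c_j+2\rho\sqrt{s_ic_j},\qquad \Delta_i=1+b_i+(1+c_i+g_is_i)(1+\lambda c_j).$$
Define
$$\overline P_i=C\Big(\frac{\lambda s_i}{1+\lambda c_i}\Big),\qquad \overline D_i=C\big(\lambda(s_i+f_i)\big),\qquad \overline M_i=C(b_i),$$
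$$\overline E_i=\tfrac12\log\min\Big\{(1+\sigma_i)(1+\lambda c_j),\ \frac{2\Delta_i}{2+c_i}\Big\}.$$

**Proposition 4.** *Every $R\in\mathcal C$ lies in $\mathcal H(\overline P,\overline D,\overline E,\overline M)$ for some $\rho$.*

*Proof.* Take codes of length $n$ with vanishing error probability. Signals without a time index are $n$-sequences, and $\lesssim$ hides the $o(n)$ term in Fano's inequality. We subtract $\frac12\log 2\pi e$ per coordinate from every differential entropy, so a standard Gaussian has entropy 0.

Put
$$S_i=\sqrt{c_i}\,X_i+Z_j,\qquad T_i=\sqrt{g_j}\,S_i+Z_j'.$$
Then $Y_j=\sqrt{s_j}X_j+S_i$ and $F_j=\sqrt{g_js_j}X_j+T_i$. By induction on $t$,
$$X_j^t\text{ is a function of }(W_j,T_i^{t-1}).\tag{3}$$

We use two standard bounds for signals that are fixed linear combinations of the current inputs and noises.

* **Noise bound.** Their joint entropy given $(W_1,W_2)$ is at least that of their noise parts. To see this, apply the chain rule in time and condition on the current inputs.
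* **Gaussian bound.** For vectors $A_t,B_t$ of such signals, $\frac1n\sum_t h(A_t|B_t)$ is at most its value for unit-variance Gaussian inputs with correlation $r=\frac1n\sum_t\mathbb E X_{1t}X_{2t}$. Indeed, $h(A_t|B_t)\le h(A_t-\Lambda B_t)$, where $\Lambda$ is the best linear estimator for those Gaussian inputs. Now use the maximum-entropy theorem, concavity of $\log\det$, and the power constraints.

We take $\rho=|r|$. Replacing $r$ by $|r|$ can only increase the bounds below.

Define the auxiliary rates by
$$nw_i=h(S_i,T_i\,|\,W_j)=\sum_t h(S_{it}\,|\,W_j,S_i^{t-1},T_i^{t-1}).$$
The two bounds and (3) give $0\le w_i\le C(\lambda c_i)$. By (3) we may also exchange $S_2$ for $Y_1$:
$$nw_2=h(Y_1,T_2|W_1)=\sum_t h(Y_{1t}|W_1,Y_1^{t-1},T_2^{t-1})\le h(Y_1|W_1).\tag{4}$$
By symmetry it suffices to prove (a)–(d) for $i=1$.

**(a)** By (4),
$$nR_1\lesssim h(Y_1)-h(Y_1|W_1)\le n\overline M_1-nw_2 .$$

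**(b)** The pair $(W_2,T_1)$ determines $X_2$, so
$$nR_1\lesssim I(W_1;S_1,T_1,Y_1|W_2)\le nw_1+\sum_t h(Y_{1t}|S_{1t},X_{2t})\le nw_1+n\overline P_1 .$$

**(d)** The noise in $T_1$ has variance $1+g_2$, so
$$nR_1\lesssim I(W_1;Y_1,T_1|W_2)\le\sum_t h(Y_{1t},T_{1t}|X_{2t})-nC(g_2)\le n\overline D_1 .$$

**(c)** The first entry in $\overline E_1$ follows from (b), $\overline P_1\le C(\sigma_1)$ and $w_2\le C(\lambda c_2)$.

For the second entry, let
$$G=\sqrt{1+c_1}\,X_1+\tilde Z,$$
where $\tilde Z$ is standard Gaussian noise independent of the whole system. By (3) and (4), $h(Y_1,T_2,G|W_1)=nw_2$. Fano's inequality therefore gives
$$n(R_1+w_2)\lesssim h(Y_1,T_2,G)\le\sum_t h(G_t|G^{t-1},T_2^{t-1})+\sum_t h(Y_{1t},T_{2t}|G_t).\tag{5}$$

By (3), $h(G_t|W_1,G^{t-1},T_2^{t-1})=0$. Hence the first sum in (5) equals
$$\begin{aligned}
\sum_t I(W_1;G_t|G^{t-1},T_2^{t-1})&\le I(W_1;G,T_2)\\
&\le I(W_1;S_1,T_1,G,T_2\,|\,W_2)\\
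&\le nw_1+\sum_t h(G_t|S_{1t})+\sum_t h(T_{2t}|X_{2t})-nC(g_1)\\
&\le nw_1+n/2 .
\end{aligned}$$
The second line uses independence of the messages. The third uses (3) and the noise bound. The last uses $h(T_{2t}|X_{2t})=C(g_1)$ and the Gaussian conditional variance $\operatorname{Var}(G_t|S_{1t})=2$.

For the second sum in (5), replace $T_2$ by $T_2-\sqrt{g_1}Y_1=Z_1'-\sqrt{g_1s_1}X_1$. This signal, $G$ and $Y_1$ have independent unit noises. The first two observe $X_1$ alone, with total SNR $a=1+c_1+g_1s_1$. Let $H$ be the $3\times2$ gain matrix and $\Sigma$ the Gaussian input covariance. The covariance determinant of the three signals is
$$1+\operatorname{tr}(\Sigma H^{\mathsf T}H)+\det\Sigma\,\det(H^{\mathsf T}H)\le1+b_1+a+\lambda ac_2=\Delta_1 .$$
For these inputs $\operatorname{Var}G_t=2+c_1$, so the second sum is at most $\frac n2\log\frac{\Delta_1}{2+c_1}$. This proves (c).

The triple $(\rho,w_1,w_2)$ ranges over a compact set. Pass to a convergent subsequence and apply Lemma 3. The same compactness covers limits of achievable pairs. ∎

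## 4. Achievability

Fix $\rho\in[0,1]$ and powers $0\le p_i\le q_i\le1-\rho$. Put
$$\phi_i=\tfrac12\log\frac{1+f_i(1-\rho)}{1+f_iq_i},\qquad J_i(x,y)=\tfrac12\log\frac{1+s_ix+c_jy}{1+c_jp_j},\qquad A_i=\tfrac12\log\frac{1+b_i}{1+c_jp_j}.$$

**Lemma 5.** *The pair $R_i=\alpha_i+\beta_i+\nu_i$ lies in $\mathcal C$ whenever these six nonnegative rates satisfy*
$$\alpha_i\le\phi_i,\qquad \nu_i+\alpha_1+\alpha_2+\beta_1+\beta_2\le A_i,\tag{6}$$
$$\begin{aligned}\nu_i&\le J_i(p_i,p_j),&\nu_i+\beta_j&\le J_i(p_i,q_j),\\ \nu_i+\beta_i&\le J_i(q_i,p_j),&\nu_i+\beta_i+\beta_j&\le J_i(q_i,q_j).\end{aligned}\tag{7}$$

*Proof.* Use $B$ blocks of length $n$, with independent codebooks. In each block, user $i$ has messages $k_i,l_i,m_i$ of rates $\alpha_i,\beta_i,\nu_i$. Let $k'$ be the pair $(k_1,k_2)$ of the previous block. Fix $k'$ in the first block and $(k_1,k_2)$ in the last. User $i$ sends
$$U(k')+X_i^{(1)}(k',k_i)+X_i^{(2)}(k',k_i,l_i)+X_i^{(3)}(k',k_i,l_i,m_i).$$
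All codewords are independent and i.i.d. Gaussian. The four layers have variances $\rho$, $1-\rho-q_i$, $q_i-p_i$ and $p_i$.

Decoding is by joint typicality. We use the standard packing bound [12]. Suppose a class of wrong candidates shares the layers $V$ with the transmitted codewords and has independent copies of the layers $V'$. Then it causes vanishing error probability at output $Y$ if its rate is below $I(V';Y|V)$.

After each block, transmitter $j$ knows $k'$ and $T_i$. It decodes $k_i$, which succeeds if $\alpha_i<I(X_i^{(1)};T_i|U)=\phi_i$. Both transmitters then know the next $k'$.

Receiver $i$ works backwards, so it already knows the current $(k_1,k_2)$. It seeks the unique $(k',l_i,m_i)$ whose codewords are typical with $Y_i$ for some $l_j$, treating $X_j^{(3)}$ as noise.

If $k'$ is wrong, all the candidate's codewords are independent of $Y_i$. This gives the second condition in (6). If $k'$ is right, then either $l_i$ is right and $m_i$ is wrong, or $l_i$ is wrong. These are the two rows of (7). The two columns correspond to $l_j$ being right or wrong.

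Analyse each step with the earlier decisions replaced by their true values, and take a union bound over the steps. Shrinking the rates slightly makes every condition with a nonzero left side strict, and the other error classes are empty. To meet the power constraint, shrink the variances slightly and replace any block of energy above $n$ by zeros. Let $n\to\infty$ and then $B\to\infty$. ∎

Now define
$$\underline P_i=J_i(p_i,p_j),\qquad \underline D_i=\phi_i+\min\{J_i(q_i,p_j),\ \underline P_i+J_j(0,q_i)\},$$
$$\underline E_i=\phi_j+J_i(p_i,q_j),\qquad \underline M_i=\min\{A_i,\ \phi_1+\phi_2+J_i(q_i,q_j)\}.$$

**Proposition 6.** *These numbers satisfy (2), and $\mathcal H(\underline P,\underline D,\underline E,\underline M)\subseteq\mathcal C$.*

*Proof.* The numbers are nonnegative. Monotonicity of $J$ gives (2) once we check that $\phi_i+J_j(0,q_i)\le A_j$. This holds because $f_i\le c_i$ implies $\phi_i\le\frac12\log\frac{1+c_i}{1+c_iq_i}$.

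Given $R$ in the polygon, take $w$ from Lemma 3 and set
$$\alpha_i=\min(w_i,\phi_i),\qquad \beta_i=(w_i-\phi_i)^+,\qquad \nu_i=R_i-w_i .$$
Then (6) follows from (a). Also, (a)–(d) give all of (7) with $w_k-\phi_k$ in place of each $\beta_k$. If some $w_k-\phi_k$ is negative, use the inequality that omits this term, together with monotonicity of $J$. So Lemma 5 applies. ∎

## 5. The gap: proof of Theorem 1

### Outer numbers

For every $\rho$,
$$\overline P_i\le P_i,\qquad \overline D_i\le D_i,\qquad \overline M_i\le M_i+\tfrac12,\qquad \overline E_i\le E_i+1.\tag{8}$$
Only the last inequality needs an argument. If $g_i\ge\frac12$, then $c_j\le3f_j$, so $(1+\sigma_i)(1+c_j)\le3\cdot2^{2E_i}$. If $g_i\le\frac12$, use $g_ic_j\le2f_j$ and $2\sqrt{s_ic_j}\le s_i/2+2c_j$ to get
$$\begin{aligned}\Delta_i&\le(2+c_i)(1+c_j)+s_i(1+g_i+g_ic_j)+2\sqrt{s_ic_j}\\&\le2(2+c_i)(1+c_j)+2s_i(1+f_j)\\&\le2(2+c_i)\,2^{2E_i}.\end{aligned}$$
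This proves (8), and Proposition 4 gives $\mathcal C\subseteq\mathcal O$.

### Inner numbers

Let $\mathcal I\subseteq\mathcal C$ be the polygon of Proposition 6 for
$$\rho=0,\qquad p_i=1/\max(1,c_i),\qquad q_i=1/\max(1,f_i).$$
Then $1+c_ip_i\le2$ and $s_ip_i\ge\sigma_i$. The number $\Phi_i=2^{2\phi_i}$ equals $\max\{1,(1+f_i)/2\}$, so $\Phi_iq_i\ge\frac12$. Substituting gives
$$\begin{aligned}
2^{2\underline P_i}&\ge\tfrac12(1+\sigma_i),\\
2^{2\underline D_i}&\ge\min\{\tfrac12\Phi_i(1+s_iq_i),\ \tfrac14(1+\sigma_i)\Phi_i(1+c_iq_i)\}\ge\tfrac18(1+s_i+f_i),\\
2^{2\underline E_i}&\ge\tfrac12\Phi_j(1+\sigma_i+c_jq_j)\ge\tfrac14\big(1+c_j+\sigma_i(1+f_j)\big),\\
2^{2\underline M_i}&\ge\tfrac12\min\{1+s_i+c_j,\ \Phi_1\Phi_2(1+s_iq_i+c_jq_j)\}\ge\tfrac14(1+s_i+c_j).
\end{aligned}$$
That is,
$$\underline P_i\ge P_i-\tfrac12,\qquad\underline D_i\ge D_i-\tfrac32,\qquad\underline E_i\ge E_i-1,\qquad\underline M_i\ge M_i-1.\tag{9}$$

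### Comparison

The *excess* of a point $R\ge0$ in one of (H1)–(H4) is the left side minus the right side, computed with the numbers (1). We claim that $(R-\xi)^+\in\mathcal I$ whenever the excesses are at most
$$\big(\xi-\tfrac32,\ \ 2\xi-\tfrac32,\ \ 2\xi-2,\ \ 3\xi-\tfrac52\big).\tag{10}$$
If both $R_i\ge\xi$, this is immediate from (9). Otherwise $(R-\xi)^+$ has a zero coordinate and satisfies (H1) for $\mathcal I$, so the last claim of Lemma 3 applies.

Points of $\mathcal O$ have excesses at most $(\frac12,\frac12,2,\frac32)$. These satisfy (10) with $\xi=2$, which proves Theorem 1. ∎

## 6. The original regions: proof of Theorem 2

Assume $c_1,c_2\ge1$. The symbols $a_{k,i}$, $\mu_i$ and $\kappa$ are those of [1].

### 6.1 The inner region

In Section 4 take $p_i=1/c_i$ and $q_i=\mu_ip_i+(1-\mu_i)(1-\rho)$. Then $a_{1,i},\dots,a_{7,i}$, with the arguments used in [1, Theorem 1], are respectively
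$$J_i(p_i,p_j),\quad A_i,\quad \phi_j,\quad J_i(0,q_j),\quad J_i(p_i,q_j),\quad J_i(q_i,p_j),\quad J_i(q_i,q_j).$$
So the inequalities of that theorem define exactly the polygon of Proposition 6. The two lists differ only in inequalities that are redundant because $a_{5,i},a_{6,i}\le a_{7,i}$.

At $\rho=0$, the power $q_i$ ranges over $[1/c_i,1]$, which includes the choice in Section 5. Hence $\mathcal I\subseteq\underline{\mathcal C}\subseteq\mathcal C$.

### 6.2 The outer region

Put $L=\log2\pi e$, so $4<L<4.1$. In our notation, the bounds of [1, Theorem 2] are
$$\begin{aligned}
R_i&\le\min\{\overline M_i,\ C(\lambda(s_i+c_i)),\ \overline D_i+C(g_j)\}&&(\kappa_{1,i},\kappa_{2,i},\kappa_{3,i}),\\
R_1+R_2&\le\overline P_i+\overline M_j&&(\kappa_4,\kappa_5),\\
R_1+R_2&\le K_1+K_2+L&&(\kappa_6),\\
2R_i+R_j&\le\overline M_i+\overline P_i+K_j+2L&&(\kappa_{7,i}),
\end{aligned}$$
where $K_i=\frac12\log\frac{N_i}{1+c_i}$. We describe $N_1$; the definition of $N_2$ is symmetric. Put $x=\lambda c_2$.

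* **Form A**, used when $s_1<c_1$ or $s_1\ge c_1c_2$:
$$N_1=\big([1+c_1]+b_1+xc_1\big)(1+g_1x).$$
The term in square brackets is present in $\overline{\mathcal C}^{+}$ and absent in $\overline{\mathcal C}$.
* **Form B**, used when $c_1\le s_1<c_1c_2$. With $\theta=1-\sqrt{c_1/s_1}$,
$$N_1=\Gamma\Big(1+\frac{g_1\theta^2xs_1}{s_1+xc_1}\Big),\qquad \Gamma=s_1+2\rho\theta\sqrt{s_1c_2}+\theta^2c_2+(1+\theta^2)xc_1 .$$

**The inclusion $\mathcal C\subseteq\overline{\mathcal C}^{+}$.** By Proposition 4 and $L>4$, it suffices to show $\overline E_1\le K_1+2$. Put $N^*=1+c_1+b_1+xc_1+g_1xs_1$. Then
$$(1+c_1)2^{2\overline E_1}\le\min\{(1+c_1+s_1)(1+x),\ 4N^*\}.\tag{11}$$
Indeed, for $g_1\ge1$ the first entry is at most $N^*$. For $g_1\le1$ we have $\Delta_1=N^*+1+x+g_1s_1\le2N^*$.

In form A, $N^*\le N_1$. In form B, $\Gamma\ge s_1+xc_1$ gives $N_1\ge\Gamma+g_1\theta^2xs_1$. If $\theta\ge\frac12$, this and $1+c_1\le2s_1$ give $N^*\le4N_1$. If $\theta<\frac12$, then $s_1<4c_1$, and the first entry in (11) is at most $6c_1(1+x)\le6N_1$. So the right side of (11) is always at most $16N_1$, as required.

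**The 4.4-bit gap.** By (10), it suffices to show that each $R\in\overline{\mathcal C}^{+}$ has excesses at most $(2.9,\ 7.3,\ 6.8,\ 10.7)$.

By (8), the excesses in (H1) and (H2) are at most $\frac12$. To compare with $D_i$ here, use $\kappa_{3,i}$ if $g_j\le1$, and use $\kappa_{2,i}$ with $c_i\le2f_i$ otherwise.

For (H3) and (H4), we show that each index $j$ satisfies at least one of
$$\text{(I)}\ \ P_j+C(c_i)\le E_j+2,\qquad\qquad\text{(II)}\ \ K_j\le E_j+1.35\ \text{ for all }\rho .$$
Take $j=1$. If $s_1<c_1$, then $P_1\le\frac12$ and (I) holds. If $g_1\ge\frac1{15}$, then $c_2\le16f_2$ and (I) holds again. In the remaining case,
$$Q:=(1+c_1)(1+c_2)+s_1(1+g_1c_2)\le\tfrac{16}{15}(1+c_1)2^{2E_1}.$$
In form A we now have $s_1\ge c_1c_2$, so
$$N_1\le(5+2\rho-\rho^2)\,s_1(1+g_1c_2)\le6Q.$$
In form B we have $\Gamma\le2(s_1+xc_1)+2c_2$ and $x\le s_1+xc_1$, so $N_1\le\Gamma+4g_1s_1c_2\le4Q$. Since $\frac12\log(6\cdot\frac{16}{15})<1.35$, (II) follows.

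Suppose (I) holds for $j$. Then
$$R_1+R_2\le M_i+P_j+\tfrac12\le M_i-C(c_i)+E_j+\tfrac52 .$$
Since $M_i-C(c_i)\le E_i$, the excess in (H3) is at most $\frac52$. Adding $R_i\le\kappa_{2,i}\le P_i+C(c_i)$ shows that the excess for $2R_i+R_j$ is also at most $\frac52$.

If (II) holds for $j$, the excess for $2R_i+R_j$ is at most $0.5+1.35+2L<10.7$. If (II) holds for both indices, the excess in (H3) is at most $2.7+L<6.8$. This proves part 1.

**Part 2.** The gap argument treats each bound separately, so it does not need a common $\rho$. For the inclusion, (8) and $f_2\le g_1c_2$ show that (11) stays true with its right side evaluated at $\rho=0$. At $\rho=0$, the uncorrected form A satisfies $N^*\le2N_1$, and the argument for form B is unchanged. Hence $\overline E_i\le K_i|_{\rho=0}+2$. By Proposition 4 and (8), the uncorrected bounds $\kappa_6(0)$ and $\kappa_{7,i}(0)$ hold on all of $\mathcal C$.

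### 6.3 Why the correction is needed

Let $\varepsilon=10^{-7}$, and take
$$s_2=c_1=s,\qquad s_1=\sqrt s,\qquad c_2=2,\qquad g_1=g_2=1,$$
with $s\to\infty$. Apply Lemma 5 with $\rho=1-\varepsilon$, $p_1=q_1=0$ and $p_2=q_2=\varepsilon$. Let the only nonzero rates be
$$R_2=\nu_2=C(\varepsilon s),\qquad R_1=\alpha_1=C((4-2\varepsilon)s)-R_2 .$$
The conditions at receiver 2 hold with equality. The rate $R_1$ stays bounded while $\phi_1,A_1\to\infty$. So $R\in\mathcal C$ for large $s$.

Suppose $R$ satisfies the uncorrected bounds at some $\rho'$. Since $\overline P_1\le C(\sigma_1)\to0$, the bound $\kappa_4$ forces $2+2\rho'\ge4-2\varepsilon-o(1)$. Hence $1-\rho'^2\le3\varepsilon$ for large $s$. User 1 has form A, so
$$2^{2K_1}\le6\varepsilon(1+6\varepsilon)+o(1)\le7\varepsilon.$$
Therefore
$$\begin{aligned}\kappa_{7,2}(\rho')&\le C(4s)+C(3\varepsilon s)+\tfrac12\log(7\varepsilon)+2L\\&\le R_1+2R_2+\tfrac12\log(42\varepsilon)+2L\\&<R_1+2R_2,\end{aligned}$$
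because $\frac12\log(42\varepsilon)<-8.9$. This contradicts the bound $\kappa_{7,2}$. The union over $\rho'\in[0,1]$ is closed by continuity and compactness, so $R\notin\overline{\mathcal C}$. This proves part 3. ∎
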